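\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{sublemma}{}[theorem]

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\uns}{\operatorname{uns}}

\title[Recognizing $k$-linked graphs]{Recognizing $k$-linked graphs and rearrangeable networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A graph is $k$-linked if any $k$ disjoint pairs of its vertices can be joined by $k$ vertex-disjoint paths. This strengthening of connectivity has been studied for more than fifty years and is a basic tool in the theory of graph minors. We determine the complexity of deciding whether a given graph is $k$-linked. First, we show that the problem is $\Pi_2^P$-complete when $k$ is part of the input. Indeed, it is $\Pi_2^P$-hard to approximate, to within some constant factor, the largest $k$ for which a graph is $k$-linked. Thus, unless NP equals co-NP, linkedness has no analog of Menger's theorem. Second, we show that the problem is fixed-parameter tractable in $k$ on all graphs, which was previously known for graphs that exclude a fixed topological minor. In preparation for the first result, we establish $\Pi_2^P$-completeness of two questions about switching networks: whether a network of depth three is rearrangeable, and whether a given sequence of two-way switches can realize every permutation.
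\end{abstract}

\maketitle

\section{Introduction}
Menger's theorem says that any two $k$-element sets of vertices in a $k$-connected graph can be joined by $k$ disjoint paths, but it gives no control over which vertex is joined to which. Graphs in which the pairs can be prescribed at will are called {\it $k$-linked}. Jung~\cite{jung70} and Larman and Mani~\cite{larman70} proved that sufficiently high connectivity makes a graph $k$-linked. Bollob\'as and Thomason~\cite{bollobas96} showed that connectivity linear in $k$ is enough, and Thomas and Wollan~\cite{thomas05} showed that $10k$ suffices. In the other direction, a $k$-linked graph is $(2k-1)$-connected. So the largest $k$ for which a graph is $k$-linked can be estimated to within a constant factor in polynomial time. The problem of deciding exactly whether a graph $G$ is $k$-linked, which we call {\sc Linkedness}, is much less well understood.

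Deciding if one given collection of $k$ pairs can be joined by disjoint paths is NP-complete~\cite{karp75} and, by a theorem of Robertson and Seymour~\cite{robertson95}, fixed-parameter tractable in $k$. Trying all collections solves {\sc Linkedness} in time $f(k)\cdot|V(G)|^{2k+O(1)}$. The closest earlier work is due to Golovach, Stamoulis, and Thilikos~\cite{golovach23}. They proved that {\sc Linkedness} is fixed-parameter tractable on graphs that exclude a fixed minor, and Schirrmacher et al.~\cite{schirrmacher24} extended this to graphs that exclude a fixed topological minor. It is also shown in~\cite[Theorem 5]{golovach23} that the variant in which the pairs are drawn from a prescribed subset of the vertices is not fixed-parameter tractable unless $\text{FPT}=\text{W}[1]$. For {\sc Linkedness} itself, we are aware of no previous hardness result and of no fixed-parameter algorithm for arbitrary graphs.

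In this paper, we settle both the classical and the parameterized complexity of {\sc Linkedness}. In Section~\ref{sec:linked}, we show that the problem is $\Pi_2^P$-complete and that the constant-factor estimate above cannot be improved to an approximation scheme unless $\text{P}=\text{NP}$. In Section~\ref{sec:fpt}, we show that, unlike the variant with a prescribed subset, {\sc Linkedness} is fixed-parameter tractable on all graphs. The hardness proof passes through the counterparts of $k$-linked graphs in the theory of switching, namely rearrangeable networks~\cite{benes65}. We show in Section~\ref{sec:rearr} that recognizing them is $\Pi_2^P$-complete, and that the same holds for permutation networks that are built from two-way switches~\cite{waksman68}. By comparison, recognizing superconcentrators~\cite{blum81} and recognizing sorting networks~\cite{parberry90} are both co-NP-complete.

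Our starting point is an idea of D\"ocker, Linz, and Semple~\cite[Section 4]{doecker19}, who used it to compare the sets of trees that two phylogenetic networks display. They encode a quantified boolean formula as a disjoint-paths problem in which each variable has two possible paths and each clause has one path per literal. Two extra leaves for each universal variable then record which of its paths is taken, so that quantifying over trees amounts to quantifying over truth assignments. We let two extra terminals play this role, so that a truth assignment is recorded by the way in which the terminals are paired. The main new difficulty is that a $k$-linked graph must cope with every placement of the terminals. Such a graph is highly connected, and so a sparse gadget cannot be isolated from the rest of it. We therefore enforce the gadgets by counting: in the intended placements there are just enough vertices left for all paths to be short, and in any other placement the vertices that have been vacated repair the damage.

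We proceed in the following order. Section~\ref{sec:prelim} contains definitions and the statements of the three decision problems. Sections~\ref{sec:rearr} and~\ref{sec:linked} contain the hardness results, and Section~\ref{sec:fpt} contains the algorithm. We close in Section~\ref{sec:conclu} with three corollaries and two open questions.

\section{Preliminaries}\label{sec:prelim}
All graphs are finite and simple, and they are undirected unless stated otherwise. Paths are called {\it disjoint} if no two of them share a vertex.

\noindent{\bf Linkages.} Let $G$ be a graph. A {\it pairing of size $k$} in $G$ is a set $\Gamma$ of $k$ mutually disjoint two-element subsets of $V(G)$. The vertices in these pairs are the {\it terminals}, and all other vertices are {\it free}. A {\it linkage} for $\Gamma$ consists of $k$ disjoint paths, one joining the two vertices of each pair. For $k\geq 1$, the graph $G$ is {\it $k$-linked} if it has at least $2k$ vertices and each pairing of size $k$ has a linkage. We write $\lk(G)$ for the largest such $k$, and set $\lk(G)=0$ if there is none.

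A smaller pairing can always be extended to one of size $k$. Moreover, if at most $2k-2$ vertices separate $x$ from $y$, then we can cover them by $k-1$ pairs that avoid $x$ and $y$, and take $\{x,y\}$ as the last pair. This gives the following well-known observation.

\begin{observation}\label{o:basic}
A $k$-linked graph is $(2k-1)$-connected, and it is $k'$-linked for each $k'\in\{1,2,\ldots,k\}$.
\end{observation}

\noindent{\bf Separations and clique models.} A {\it separation} of $G$ is a pair $(X,Y)$ of sets with $X\cup Y=V(G)$ such that no edge joins $X-Y$ to $Y-X$. Its {\it order} is $|X\cap Y|$. If $(X,Y)$ and $(X',Y')$ are separations, then so are $(X\cap X',Y\cup Y')$ and $(X\cup X',Y\cap Y')$, and the orders of the last two have the same sum as the orders of the first two. A {\it clique model of order $t$} consists of $t$ mutually disjoint non-empty sets of vertices, called {\it branch sets}, such that each induces a connected subgraph and every two are joined by an edge.

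\noindent{\bf Networks and circuits.} A {\it network} is an acyclic digraph together with a set $S$ of {\it inputs}, each of in-degree zero, and a set $T$ of {\it outputs}, each of out-degree zero, such that $S\cap T=\emptyset$ and $|S|=|T|$. Its {\it depth} is the maximum number of edges on a directed path from an input to an output. A network is {\it rearrangeable} if, for each bijection $\phi:S\rightarrow T$, there are disjoint directed paths that lead from $s$ to $\phi(s)$ for all $s\in S$.

A {\it circuit} on a finite set $\Omega$ of {\it wires} is a sequence of two-element subsets of $\Omega$, called {\it switches}. Initially, each wire holds one token. A {\it setting} declares some of the switches to be active. The switches are then processed in order, and each active switch exchanges the tokens on its two wires. The setting {\it realizes} a permutation $\sigma$ of $\Omega$ if, for each $\omega\in\Omega$, the token that starts on $\omega$ ends on $\sigma(\omega)$. A circuit is a {\it permutation network} if every permutation of $\Omega$ is realized by some setting. For example, the $O(|\Omega|^2)$ comparisons of bubble sort form a permutation network.

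\noindent{\bf Problem statements.} We consider the following three problems.

\noindent{\sc Linkedness}\\
{\bf Input.} A graph $G$ and a positive integer $k$.\\
{\bf Question.} Is $G$ $k$-linked?\\

\noindent{\sc Rearrangeability}\\
{\bf Input.} A network $\cN$.\\
{\bf Question.} Is $\cN$ rearrangeable?\\

\noindent{\sc Permutation-Network}\\
{\bf Input.} A circuit $\cC$.\\
{\bf Question.} Is $\cC$ a permutation network?\\

\noindent{\bf The polynomial hierarchy.} A problem belongs to $\Pi_2^P$ if its yes-instances $I$ are those for which a statement $\forall y\,\exists z\;\theta(I,y,z)$ holds, where $y$ and $z$ have polynomial length and $\theta$ can be evaluated in polynomial time~\cite{stockmeyer76}. Each of the three problems above has this form: $y$ is a pairing, a bijection, or a permutation, and $z$ is a set of paths or a setting.

An instance of {\sc $\forall\exists$ 3-SAT} is a formula
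\[\Psi=\forall v_1\cdots\forall v_p\,\exists v_{p+1}\cdots\exists v_n\ \bigwedge_{j=1}^m C_j\]
in which each clause $C_j$ is a disjunction of one, two, or three literals. Let $\uns(\Psi)$ be the maximum, over all truth assignments $\beta^\forall$ for $v_1,\ldots,v_p$, of the minimum number of clauses that are left unsatisfied by an extension of $\beta^\forall$ to all variables. Thus $\Psi$ is true precisely if $\uns(\Psi)=0$. We use the following theorem of Haviv, Regev, and Ta-Shma~\cite{haviv07}.

\begin{theorem}\label{t:gap}
There are constants $\Delta$ and $\varepsilon>0$ such that, for instances $\Psi$ of {\sc $\forall\exists$ 3-SAT} in which each variable occurs at most $\Delta$ times, it is $\Pi_2^P$-hard to distinguish between $\uns(\Psi)=0$ and $\uns(\Psi)\geq\varepsilon m$.
\end{theorem}

\noindent By deleting unused variables, listing each clause twice, and doubling $\Delta$, we may assume that each variable occurs at least once and that $m\geq 2$. Throughout the paper, $\Psi$ denotes a formula of this kind. The gap in Theorem~\ref{t:gap} is needed only for hardness of approximation.

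\section{Hardness of {\sc Rearrangeability}}\label{sec:rearr}
In this section, we first turn $\Psi$ into a routing problem in which every path has exactly two internal vertices. This construction is used again in Section~\ref{sec:linked}. We then derive hardness of {\sc Rearrangeability} and of {\sc Permutation-Network}.

\subsection{A layered network for {\sc $\forall\exists$ 3-SAT}}\label{sec:layered}
The construction follows the plan of~\cite[Theorems 4.1 and 4.3]{doecker19}. To keep all paths short, we replace the two long paths of a variable by a ring of short paths, as in the textbook reduction from {\sc 3-SAT} to three-dimensional matching~\cite{garey79}. A quantified version of the latter problem was shown to be $\Pi_2^P$-complete by McLoughlin~\cite{mcloughlin84}.

For each $i\in\{1,2,\ldots,n\}$, number the occurrences of $v_i$ in $\Psi$ by $1,2,\ldots,r_i$. Below, the index $\ell$ is read modulo $r_i+1$. Let $\cD$ be the network that is obtained in the following three steps.
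\begin{enumerate}
\item For each $i\in\{1,2,\ldots,n\}$ and $\ell\in\{0,1,\ldots,r_i\}$, create an input $s_{i,\ell}$, an output $t_{i,\ell}$, and vertices $a_{i,\ell}$, $b^+_{i,\ell}$, and $b^-_{i,\ell}$. Add the edges of the two directed paths
\[\pi^+_{i,\ell}=(s_{i,\ell},a_{i,\ell},b^+_{i,\ell},t_{i,\ell})\quad\text{and}\quad \pi^-_{i,\ell}=(s_{i,\ell},a_{i,\ell+1},b^-_{i,\ell},t_{i,\ell}).\]
\item For each $i\in\{1,2,\ldots,p\}$, split $t_{i,0}$ into two outputs $t_i^+$ and $t_i^-$ so that $\pi^+_{i,0}$ ends at $t_i^+$ and $\pi^-_{i,0}$ ends at $t_i^-$. Create an input $s_i'$ and a vertex $a_i'$, and add the edges $(s_i',a_i')$, $(a_i',b^+_{i,0})$, and $(a_i',b^-_{i,0})$.
\item For each $j\in\{1,2,\ldots,m\}$, create an input $s_j^c$, an output $t_j^c$, a vertex $a_j^c$, and the edge $(s_j^c,a_j^c)$. For each literal of $C_j$, say the $\ell$-th occurrence of $v_i$, add the edges $(a_j^c,b)$ and $(b,t_j^c)$, where $b=b^-_{i,\ell}$ if the literal is $v_i$ and $b=b^+_{i,\ell}$ if the literal is $\bar v_i$.
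\end{enumerate}
Let $S$, $A$, $B$, and $T$ be the sets of vertices that are named with the letters $s$, $a$, $b$, and $t$, respectively. Each edge of $\cD$ leads from $S$ to $A$, from $A$ to $B$, or from $B$ to $T$. Put $h=\sum_{i=1}^n(r_i+1)+p+m$. As $p\leq n\leq\sum_{i=1}^n r_i\leq 3m$ and $m\geq 2$, we have
\begin{equation}\label{eq:sizes}
|S|=|T|=|A|=h,\qquad |B|\leq 2h,\qquad 4\leq h\leq 10m.
\end{equation}

Next, let $L$ be the graph on $S\cup T$ with the following edges, which we call {\it requests}: the edge $\{s_{i,\ell},t_{i,\ell}\}$ whenever $t_{i,\ell}$ has not been split, the edge $\{s_j^c,t_j^c\}$ for each clause $C_j$, and all four edges between $\{s_{i,0},s_i'\}$ and $\{t_i^+,t_i^-\}$ for each $i\leq p$. Each component of $L$ is a single edge or a $4$-cycle. Hence every matching of $L$ extends to a perfect matching. Furthermore, the perfect matchings of $L$ correspond bijectively to the truth assignments $\beta^\forall$ for $v_1,\ldots,v_p$, where $v_i$ is true if $s_{i,0}$ is matched with $t_i^+$, and false if it is matched with $t_i^-$.

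A {\it route} for a request is a directed path in $\cD$ from its input to its output. Inspecting the three steps gives the following complete list of routes.
\begin{enumerate}[(i)]
\item The request $\{s_{i,\ell},t_{i,\ell}\}$ has the two routes $\pi^+_{i,\ell}$ and $\pi^-_{i,\ell}$.
\item For $i\leq p$ and either sign, $\{s_{i,0},t_i^\pm\}$ has the single route $\pi^\pm_{i,0}$, and $\{s_i',t_i^\pm\}$ has the single route $(s_i',a_i',b^\pm_{i,0},t_i^\pm)$.
\item The request $\{s_j^c,t_j^c\}$ has one route for each literal of $C_j$.
\end{enumerate}
We say that a matching of $L$ is {\it routable} if its requests have disjoint routes.

\begin{lemma}\label{lem:routes}
If $\uns(\Psi)=0$, then every matching of $L$ is routable. In general, $L$ has a perfect matching $M$ such that each routable subset of $M$ has at most $h-\uns(\Psi)/\Delta$ elements.
\end{lemma}

\begin{proof}
First, suppose that $\uns(\Psi)=0$. It suffices to route a perfect matching $M$. Let $\beta$ be a satisfying truth assignment that extends the assignment corresponding to $M$. For each $i$, take all paths $\pi^+_{i,\ell}$ if $v_i$ is true under $\beta$, and all paths $\pi^-_{i,\ell}$ otherwise. These paths are disjoint, and they are routes for the requests of $M$ at the inputs $s_{i,\ell}$. For $i\leq p$, the request of $M$ at $s_i'$ is routed through the one of $b^+_{i,0}$ and $b^-_{i,0}$ that is still unused. For each clause, take the route of a true literal. Its vertex in $B$ is unused by Step~(3), and different occurrences have different vertices in $B$. Thus $M$ is routable.

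Second, let $\beta^\forall$ attain the maximum in the definition of $\uns(\Psi)$, and let $M$ be the corresponding perfect matching. Fix disjoint routes for a subset $M'$ of $M$. Call $v_i$ {\it settled} if the requests of $M$ at $s_{i,0},s_{i,1},\ldots,s_{i,r_i}$ all belong to $M'$. Suppose that $v_i$ is settled. If $\pi^-_{i,\ell}$ is used, then $a_{i,\ell+1}$ is occupied, and so $\pi^-_{i,\ell+1}$ is used too. Hence the $r_i+1$ routes all have the same sign. Set $v_i$ to be true if this sign is $+$, and false otherwise. By (ii), this agrees with $\beta^\forall$ if $i\leq p$. Assign values to the remaining variables so as to obtain an extension $\beta$ of $\beta^\forall$.

If the request of a clause belongs to $M'$ and all of its variables are settled, then its route passes through a vertex of $B$ that the routes of the variables avoid, and so the corresponding literal is true under $\beta$. Therefore each unsatisfied clause either has its request in $M-M'$ or contains a variable that is not settled. Each request in $M-M'$ accounts in this way for at most $\Delta$ clauses. It follows that $\uns(\Psi)\leq\Delta(h-|M'|)$.
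\end{proof}

\subsection{{\sc Rearrangeability} is $\Pi_2^P$-complete}

\begin{theorem}\label{t:rearr}
{\sc Rearrangeability} is $\Pi_2^P$-complete, even for networks of depth three.
\end{theorem}

\begin{proof}
Membership in $\Pi_2^P$ was noted in Section~\ref{sec:prelim}. Given $\Psi$, obtain a network $\cN$ of depth three from $\cD$ by adding the edge $(s,t)$ for all $s\in S$ and $t\in T$ such that $\{s,t\}$ is not a request. This takes polynomial time.

First, suppose that $\uns(\Psi)=0$, and let $\phi:S\rightarrow T$ be a bijection. The pairs $\{s,\phi(s)\}$ that are requests form a matching of $L$, which is routable by Lemma~\ref{lem:routes}. Every other pair is joined by an edge. So $\cN$ is rearrangeable.

Second, suppose that $\uns(\Psi)>0$. By Lemma~\ref{lem:routes}, $L$ has a perfect matching $M$ that is not routable. Each added edge is by itself a maximal directed path of $\cN$, and so every directed path of $\cN$ that joins the ends of a request is a route. Hence the bijection defined by $M$ shows that $\cN$ is not rearrangeable. The theorem now follows from Theorem~\ref{t:gap}.
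\end{proof}

Depth three is best possible unless $\text{NP}=\text{co-NP}$. In a network of depth at most two, a given bijection can be tested by solving a bipartite matching problem, and so the problem is in co-NP for such networks.

\subsection{{\sc Permutation-Network} is $\Pi_2^P$-complete}
In a circuit, no wire is idle and every switch works in both directions. The next proof shows that this does not make the problem easier.

\begin{theorem}\label{t:perm}
{\sc Permutation-Network} is $\Pi_2^P$-complete.
\end{theorem}

\begin{proof}
The problem is in $\Pi_2^P$, and we reduce from {\sc Rearrangeability}. Let $\cN$ be a network with inputs $S$ and outputs $T$. Let $\Omega$ consist of the vertices of $\cN$, the edges of $\cN$, and a new wire $t^*$ for each $t\in T$. Let $\cC$ be the circuit on $\Omega$ that has the following four stages.
\begin{enumerate}
\item A permutation network on $\Omega-S$.
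\item For each vertex $v$ of $\cN$ in topological order, first the switches $\{e,v\}$ for all edges $e$ directed into $v$, and then the switches $\{v,e\}$ for all edges $e$ directed out of $v$.
\item The switches $\{t,t^*\}$ for all $t\in T$.
\item A permutation network on $\Omega-T$.
\end{enumerate}
Using bubble sort for the first and last stage, we can construct $\cC$ in polynomial time.

\begin{sublemma}
The network $\cN$ is rearrangeable if and only if $\cC$ is a permutation network.
\end{sublemma}

\begin{proof}
First, suppose that $\cN$ is rearrangeable, and let $\sigma$ be a permutation of $\Omega$. Let $S'=\{s\in S:\sigma(s)\in T\}$. As the restriction of $\sigma$ to $S'$ extends to a bijection from $S$ to $T$, there are disjoint directed paths from $s$ to $\sigma(s)$ for all $s\in S'$. For each $t\in T-\sigma(S')$, the token destined for $t$ starts outside $S$, and we use Stage~(1) to put it on $t^*$. In Stage~(2), activate exactly the switches that consist of an edge of one of the paths and an end of that edge. This carries the token on $s$ to $\sigma(s)$ for each $s\in S'$. In Stage~(3), activate $\{t,t^*\}$ exactly for $t\in T-\sigma(S')$. Now each wire in $T$ holds the correct token, and Stage~(4) can place all other tokens correctly.

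Second, suppose that $\cC$ is a permutation network, and let $\phi:S\rightarrow T$ be a bijection. Choose a setting that realizes some permutation of $\Omega$ extending $\phi$, and follow the token that starts on an input $s$. It is not moved in Stage~(1), and it is on $\phi(s)$ after Stage~(3). Since Stage~(2) does not involve $\phi(s)^*$, the token travels from $s$ to $\phi(s)$ during Stage~(2). In that stage, an edge $e=(u,v)$ lies in exactly two switches, first $\{u,e\}$ and later $\{e,v\}$. A token that moves from $e$ to $u$ has therefore been on $e$ since the beginning of the stage, and a token that moves from $v$ to $e$ stays on $e$ until the end of the stage. Our token does neither, and so it traces a directed path of $\cN$ from $s$ to $\phi(s)$. If this path contains a vertex $v$, then the token is on $v$ at the moment between the two groups of switches for $v$. As a wire holds one token at a time, the paths for different inputs are disjoint.
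\end{proof}
Together with Theorem~\ref{t:rearr}, this proves Theorem~\ref{t:perm}.
\end{proof}

\section{Hardness of {\sc Linkedness}}\label{sec:linked}
We now turn to undirected graphs, where the terminals may be placed anywhere. A standard example of a highly connected graph that is not $k$-linked is the complete graph on $3k-1$ vertices with $k$ disjoint edges removed: each of the $k$ non-adjacent pairs needs a free vertex, and only $k-1$ are available. We use such non-adjacent pairs to consume every vertex that the routes of $\cD$ leave unused.

\begin{theorem}\label{t:linked}
{\sc Linkedness} is $\Pi_2^P$-complete. Moreover, there is a constant $\delta>0$ such that it is $\Pi_2^P$-hard to distinguish between $\lk(G)\geq k$ and $\lk(G)\leq(1-\delta)k$.
\end{theorem}

\begin{proof}
Membership in $\Pi_2^P$ was noted in Section~\ref{sec:prelim}. Given $\Psi$, let $\cD$, $L$, and $h$ be as in Subsection~\ref{sec:layered}, put $Q=S\cup T$, and set $k=21h$. Obtain a graph $G$ from the undirected graph underlying $\cD$ in the following four steps.
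\begin{enumerate}
\item Join every two vertices of $Q$ that do not form a request.
\item Add two sets $A^*$ and $B^*$ of $3h$ new vertices each. Join each vertex of $A^*$ to each vertex of $S$, and each vertex of $B^*$ to each vertex of $T$.
\item Add a set $W$ of new vertices so that $R=A\cup B\cup A^*\cup B^*\cup W$ has exactly $22h$ vertices. Join each vertex of $W$ to every other vertex of $R$.
\item Add a set $P$ of $40h$ new vertices that is partitioned into $20h$ pairs, called {\it couples}. Join each vertex of $P$ to every other vertex of the graph except for its partner in its couple.
\end{enumerate}
By (\ref{eq:sizes}), we have $|R-W|\leq 9h$, so Step~(3) is possible and $|W|\geq 13h$. The sets $Q$, $P$, and $R$ partition $V(G)$, and
\begin{equation}\label{eq:count}
|Q\cup P|=2k,\qquad |R|=k+h.
\end{equation}
In particular, $G$ has $64h$ vertices and can be constructed in polynomial time. From now on, we regard routes as paths of $G$.

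\begin{sublemma}\label{s:no}
If $\uns(\Psi)>0$, then $\lk(G)\leq k-\uns(\Psi)/(7\Delta)$.
\end{sublemma}

\begin{proof}
Put $y=\uns(\Psi)/\Delta$ and $z=\max\{0,k-\lk(G)\}$. As $y>0$, it suffices to show that $y\leq 7z$. Since $y\leq m\leq h$, we may assume that $z\leq 20h$. Let $M$ be the perfect matching given by Lemma~\ref{lem:routes}, and let $\Gamma$ consist of $M$ and $20h-z$ couples. Then $\Gamma$ has size $k-z$, and so it has a linkage by Observation~\ref{o:basic}. The free vertices are the $22h$ vertices of $R$ and $2z$ vertices of $P$.

Among the $h$ paths for $M$, suppose that $x$ contain a vertex of $P$ and that $\rho$ are routes. Then $x\leq 2z$ and $\rho\leq h-y$. Consider any other path for $M$. Its internal vertices all lie in $R$. The neighbors of $S$ in $R$ lie in $A\cup A^*$, those of $T$ lie in $B\cup B^*$, and the only edges between $A\cup A^*$ and $B\cup B^*$ are edges of $\cD$. As the path is not a route, it therefore has at least three internal vertices. Each path for a request or for a couple has at least one internal vertex. Counting internal vertices now gives
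\begin{align*}
22h+2z&\geq(20h-z)+x+2\rho+3(h-x-\rho)\\
&=23h-z-2x-\rho\ \geq\ 22h+y-5z,
\end{align*}
and so $y\leq 7z$.
\end{proof}

For the converse, suppose that $\uns(\Psi)=0$, and let $\Gamma$ be an arbitrary pairing of size $k$ in $G$. By (\ref{eq:count}), there are $k+h$ free vertices. We can thus afford one internal vertex for each pair, with $h$ vertices to spare. Call a pair in $\Gamma$ {\it mixed} if it has one vertex in $Q$ and one in $R$, and call it {\it special} if it is mixed or a request. Let $\alpha$ and $\mu$ be the numbers of requests and of mixed pairs in $\Gamma$, respectively.

\begin{sublemma}\label{s:special}
The special pairs can be joined by disjoint paths that have at most $\alpha+\mu+h$ internal vertices in total, all of them free, such that each path has at most one internal vertex in $W\cup P$.
\end{sublemma}

\begin{proof}
Let $F$ be the set of free vertices in $Q\cup P$, and put $f_Q=|F\cap Q|$ and $f_P=|F\cap P|$. Since $|Q\cup P|=2k$, exactly $|F|$ terminals lie in $R$. Hence $\mu\leq f_Q+f_P$. Counting the vertices of $Q$ gives $2\alpha+\mu+f_Q\leq 2h$. Adding these two inequalities, we obtain $2\alpha+2\mu\leq 2h+f_P$, and so
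\begin{equation}\label{eq:budget}
\alpha+\mu\leq h+f_P.
\end{equation}
If $f_P\geq\alpha+\mu$, then we join each special pair through its own vertex of $F\cap P$, and we are done. So assume that $f_P<\alpha+\mu$. Then $|F|<f_Q+\alpha+\mu\leq 2h$. Consequently, each of $A^*$ and $B^*$ contains more than $h$ free vertices, and $W$ contains more than $2h$. We use three kinds of paths.

\noindent{\it Detours.} Give each vertex $q\in Q$ its own free neighbor $q^*$ in $A^*\cup B^*$, and give each special pair its own free vertex $w$ in $W$. The {\it detour} for a mixed pair $\{q,r\}$ with $q\in Q$ is $(q,q^*,w,r)$, and the {\it detour} for a request $\{s,t\}$ is $(s,s^*,w,t^*,t)$.

\noindent{\it Routes.} The requests in $\Gamma$ form a matching of $L$. Using Lemma~\ref{lem:routes}, fix disjoint routes for them. Call a request in $\Gamma$ {\it blocked} if an internal vertex of its route is a terminal. Since the routes are disjoint and $R$ contains $|F|$ terminals, at most $|F|$ requests are blocked.

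\noindent{\it Shortcuts.} A vertex of $F$ {\it serves} a special pair if it is adjacent to both vertices of the pair. The resulting path with one internal vertex is a {\it shortcut}. A vertex of $F\cap P$ serves every special pair. By Step~(1), a vertex of $F\cap Q$ serves every request outside its own component of $L$. That component has at most three terminals, and so it contains at most one pair of $\Gamma$. Thus each vertex of $F$ serves all but at most one of the requests in $\Gamma$.

The internal vertices of detours, routes, and shortcuts lie in the three disjoint sets $A^*\cup B^*\cup W$, $A\cup B$, and $F$, and each such path has at most one internal vertex in $W\cup P$. It remains to choose one path for each special pair so that no blocked route is chosen, no vertex of $F$ is used twice, and the total is at most $\alpha+\mu+h$. There are two cases.

First, assume that each blocked request is served by some vertex of $F$. Given two or more blocked requests, every vertex of $F$ serves at least one of them. As there are at most $|F|$ blocked requests, Hall's theorem provides shortcuts for all of them through distinct vertices. Use the remaining vertices of $F\cap P$ to give shortcuts to further special pairs, until either these vertices or the pairs run out. As $f_P<\alpha+\mu$, at least $f_P$ pairs now have a shortcut. Join the remaining requests by their routes and the remaining mixed pairs by their detours. Each of these paths has two internal vertices. By (\ref{eq:budget}), the total is at most $2(\alpha+\mu)-f_P\leq\alpha+\mu+h$.

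Second, assume that some blocked request $e$ is served by no vertex of $F$. Then $F$ is non-empty and is contained in the component of $L$ that contains $e$. Hence $f_P=0$ and $|F|\leq 2$. It follows that $\mu\leq 2$, that at most two requests are blocked, and, by (\ref{eq:budget}), that $\alpha+\mu\leq h$. Join $e$ and all mixed pairs by their detours. If $\alpha=1$, then the total is
\[3+2\mu\leq\alpha+\mu+4\leq\alpha+\mu+h.\]
If $\alpha\geq 2$, choose a request $e'\neq e$ in $\Gamma$, taking $e'$ to be blocked if there is a second blocked request. A vertex of $F$ does not serve $e$, and so it serves $e'$. Join $e'$ by a shortcut and all remaining requests by their routes. The total is
\[3+1+2(\alpha+\mu-2)=2(\alpha+\mu)\leq\alpha+\mu+h.\qedhere\]
\end{proof}

\begin{sublemma}\label{s:yes}
If $\uns(\Psi)=0$, then $G$ is $k$-linked.
\end{sublemma}

\begin{proof}
Let $\Gamma$ be as above, and join its special pairs as in (\ref{s:special}). Join each other pair of adjacent vertices by its edge. By construction, every pair that is left is a couple or is contained in $R-W$.

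The set $Q\cup(R-W)$ has at most $11h$ vertices. So at least $22h-11h=11h$ free vertices lie in $W\cup P$. On the other hand, at most $11h$ pairs meet $Q\cup(R-W)$. These include the special pairs, each of which has used at most one free vertex of $W\cup P$. Hence we can give each remaining pair in $R-W$ its own unused free vertex in $W\cup P$. This vertex is adjacent to both vertices of the pair, and we join the pair through it.

Let $c$ be the number of couples in $\Gamma$. The $k-c$ paths chosen so far have at most $k-c+h$ internal vertices, and so at least $c$ free vertices are still unused. Each of them is adjacent to both vertices of every couple in $\Gamma$. Joining the couples through distinct unused vertices completes a linkage for $\Gamma$.
\end{proof}

By (\ref{s:yes}), we have $\lk(G)\geq k$ if $\uns(\Psi)=0$. If $\uns(\Psi)\geq\varepsilon m$, then $\uns(\Psi)\geq\varepsilon k/210$ by (\ref{eq:sizes}), and so (\ref{s:no}) gives $\lk(G)\leq(1-\delta)k$ with $\delta=\varepsilon/(1470\Delta)$. Both assertions of Theorem~\ref{t:linked} now follow from Theorem~\ref{t:gap}.
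\end{proof}

\section{Fixed-parameter tractability of {\sc Linkedness}}\label{sec:fpt}
The graphs in the last section have only about $3k$ vertices. In this section, we show that the problem is hard only when $k$ is large. We need two known results. The first is due to Robertson and Seymour~\cite[(5.4)]{robertson95}.

\begin{theorem}\label{t:RS}
Let $\Gamma$ be a pairing of size $\ell$ in a graph $G$, and fix a clique model of order at least $3\ell$ in $G$. If $G$ has no separation $(X,Y)$ of order less than $2\ell$ such that $X$ contains all terminals and $Y-X$ contains a branch set, then $\Gamma$ has a linkage.
\end{theorem}

The second combines two algorithms. Part (i) is minor testing~\cite{robertson95} (see also~\cite{korhonen24}). Part (ii) is the model-checking theorem for first-order logic with disjoint-paths predicates~\cite[Theorem 1]{golovach23}, \cite[Theorem 1.1]{schirrmacher24}, applied to the sentence which says that every pairing of size $k$ has a linkage.

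\begin{theorem}\label{t:tools}
For a graph $G$ and integers $k$ and $t$, each of the following can be done in time $f(k,t)\cdot|V(G)|^{O(1)}$, where $f$ is a computable function.
\begin{enumerate}[{\rm (i)}]
\item Find a clique model of order $t$ in $G$, or report that there is none.
\item Decide if $G$ is $k$-linked, provided that $G$ has no clique model of order $t$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:RS} shows that a $2k$-connected graph with a clique model of order $3k$ is $k$-linked. In view of Observation~\ref{o:basic}, what remains is to deal with separations of order exactly $2k-1$.

\begin{theorem}\label{t:fpt}
{\sc Linkedness} can be solved in time $f(k)\cdot|V(G)|^{O(1)}$ for a computable function $f$.
\end{theorem}

\begin{proof}
We describe a recursive algorithm. If $G$ is not $(2k-1)$-connected, answer no. Otherwise, search for a clique model of order $5k$. If there is none, apply Theorem~\ref{t:tools}(ii). So assume that $G$ is $(2k-1)$-connected and that such a model has been found.

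Call a separation $(X,Y)$ of $G$ {\it peripheral} if its order is at most $2k-1$, the set $X-Y$ is non-empty, and $Y-X$ contains a branch set. By connectivity, its order is then exactly $2k-1$. Since branch sets are connected and mutually adjacent, each branch set that meets $X$ also meets $X\cap Y$. Thus at most $2k-1$ branch sets meet $X$, and at least $3k+1$ are contained in $Y-X$. The {\it torso} of $(X,Y)$ is the graph obtained from $G[X]$ by making $X\cap Y$ a clique. We order separations by setting $(X,Y)\leq(X',Y')$ if $X\subseteq X'$ and $Y\supseteq Y'$.

\begin{sublemma}\label{s:maximal}
The sets $X-Y$ of the maximal peripheral separations $(X,Y)$ are mutually disjoint, and these separations can be found in polynomial time.
\end{sublemma}

\begin{proof}
Let $(X,Y)$ and $(X',Y')$ be peripheral, and suppose that a vertex $v$ lies in both $X-Y$ and $X'-Y'$. At most $4k-2$ branch sets meet $X\cup X'$, so some branch set avoids this union. The separation $(X\cap X',Y\cup Y')$ separates $v$ from that branch set, and so its order is at least $2k-1$. Hence $(X\cup X',Y\cap Y')$ has order at most $2k-1$ and is peripheral. If $(X,Y)$ and $(X',Y')$ are both maximal, then they are therefore equal.

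For a vertex $v$ and a branch set $K$, consider the peripheral separations $(X,Y)$ with $v\in X-Y$ and $K\subseteq Y-X$. If there are any, then the last paragraph shows that one of them is largest. It is given by the minimum vertex cut between $v$ and $K$ that is closest to $K$, and can be found by a maximum-flow computation. Every maximal peripheral separation arises in this way, so it suffices to try all $v$ and $K$ and to keep the maximal results.
\end{proof}

\begin{sublemma}\label{s:torso}
The graph $G$ is $k$-linked if and only if the torso of each maximal peripheral separation is $k$-linked.
\end{sublemma}

\begin{proof}
First, suppose that $G$ is $k$-linked, and let $(X,Y)$ be peripheral. Then $|X|\geq 2k$. Given a pairing of size $k$ in the torso, take a linkage in $G$ and replace each excursion of a path into $Y-X$ with an edge of the clique on $X\cap Y$. This gives a linkage in the torso.

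Second, suppose that all of the stated torsos are $k$-linked, and let $\Gamma$ be a pairing of size $k$ in $G$. By Theorem~\ref{t:RS}, we may assume that there is a separation $(X,Y)$ of order at most $2k-1$ such that $X$ contains all $2k$ terminals and $Y-X$ contains a branch set. This separation is peripheral, and we may take it to be maximal. Choose a linkage for $\Gamma$ in its torso with as few edges as possible. Since $X\cap Y$ is a clique of the torso, each path has at most one edge with both ends in $X\cap Y$. These edges form a pairing $\Gamma'$, of size $\ell<k$ say. If $\ell=0$, then we already have a linkage in $G$. Otherwise, let $U$ be the set of the $2k-1-2\ell$ vertices of $X\cap Y$ that are not covered by $\Gamma'$, and let $H=G[Y]-U$.

The branch sets in $Y-X$ form a clique model of order at least $3\ell$ in $H$. Assume that $H$ has a separation $(X_1,Y_1)$ of order less than $2\ell$ such that $X_1$ contains the terminals of $\Gamma'$ and $Y_1-X_1$ contains one of these branch sets. Then $(X\cup X_1,Y_1\cup U)$ is a separation of $G$ whose order is $|U|+|X_1\cap Y_1|<2k-1$, and it separates $X-Y$ from that branch set. This contradicts the connectivity of $G$. So, by Theorem~\ref{t:RS}, $\Gamma'$ has a linkage in $H$. Its internal vertices lie in $Y-X$, and substituting its paths for the edges in $\Gamma'$ gives a linkage for $\Gamma$ in $G$.
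\end{proof}

The algorithm calls itself on the torsos of all maximal peripheral separations, and answers yes precisely if none of these calls answers no. By (\ref{s:torso}), this is correct.

To bound the running time, put $w(G)=|V(G)|-(2k-1)$. We show by induction that, if $w(G)\geq 1$, then there are at most $w(G)^2$ calls in total. This is clear if $G$ causes no recursive call. Otherwise, write $w=w(G)$, and let $w_1,w_2,\ldots,w_r$ be the corresponding values for the torsos. The value for the torso of $(X,Y)$ is $|X-Y|=w-|Y-X|$, and so $1\leq w_i\leq w-3k-1$. By (\ref{s:maximal}), we also have $\sum_{i}w_i\leq|V(G)|=w+2k-1$. Hence the number of calls is at most
\[1+\sum_{i=1}^r w_i^2\leq 1+(w-3k-1)(w+2k-1)\leq w^2.\]
Each call needs polynomial time and at most two applications of Theorem~\ref{t:tools} with $t=5k$. This proves Theorem~\ref{t:fpt}.
\end{proof}

\section{Conclusion}\label{sec:conclu}
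We finish by recording three consequences of Theorem~\ref{t:linked} and its proof, and two questions that remain.

Menger's theorem supplies short certificates both for $k$-connectivity and for its failure. If a $\Pi_2^P$-complete problem belongs to NP or to co-NP, then these two classes coincide. So no comparable theorem should be expected for $k$-linked graphs.

\begin{corollary}
Unless ${\rm NP}=\text{\rm co-NP}$, {\sc Linkedness} belongs to neither {\rm NP} nor {\rm co-NP}.
\end{corollary}

A digraph with at least $2k$ vertices is {\it $k$-linked} if, for all distinct vertices $s_1,t_1,\ldots,s_k,t_k$, it has disjoint directed paths from $s_i$ to $t_i$ for $i\in\{1,2,\ldots,k\}$. Recognizing such digraphs is in $\Pi_2^P$. Moreover, a graph is $k$-linked precisely if the digraph obtained by replacing each edge with two opposite directed edges is $k$-linked.

\begin{corollary}
Given a digraph $D$ and an integer $k$, deciding if $D$ is $k$-linked is $\Pi_2^P$-complete.
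\end{corollary}

For small $k$, the algorithm of Section~\ref{sec:fpt} handles large clique minors by cutting along separations of order $2k-1$. The hard instances have no such separations.

\begin{corollary}
{\sc Linkedness} is $\Pi_2^P$-complete even for instances in which $G$ is $2k$-connected.
\end{corollary}

\begin{proof}
Delete fewer than $2k=42h$ vertices from the graph $G$ in the proof of Theorem~\ref{t:linked}. If a vertex of $P$ remains, then it is adjacent to every remaining vertex except possibly its partner, with which it has a common neighbor. Otherwise, fewer than $2h$ vertices outside $P$ have been deleted, and so each of $A^*$, $B^*$, and $W$ retains a vertex. Then $W$ connects what is left of $R$, and each remaining vertex of $Q$ has a neighbor in $A^*\cup B^*$. In both cases the resulting graph is connected.
\end{proof}

The constant $\delta$ in Theorem~\ref{t:linked} is small, and it would be interesting to determine the best ratio to within which $\lk(G)$ can be approximated in polynomial time. Furthermore, our proof counts vertices and does not carry over to edge-disjoint paths. Whether it is $\Pi_2^P$-hard to decide if every $k$ pairs of vertices of an undirected graph can be joined by edge-disjoint paths is a question that we leave open.

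\begin{thebibliography}{99}

\bibitem{benes65} V. E. Bene\v{s}, {\it Mathematical Theory of Connecting Networks and Telephone Traffic}, Academic Press, 1965.

\bibitem{blum81} M. Blum, R. M. Karp, O. Vornberger, C. H. Papadimitriou, and M. Yannakakis, The complexity of testing whether a graph is a superconcentrator, {\it Inform. Process. Lett.} 13 (1981), 164--167.

\bibitem{bollobas96} B. Bollob\'as and A. Thomason, Highly linked graphs, {\it Combinatorica} 16 (1996), 313--320.

\bibitem{doecker19} J. D\"ocker, S. Linz, and C. Semple, Displaying trees across two phylogenetic networks, arXiv:1901.06612, 2019.

\bibitem{garey79} M. R. Garey and D. S. Johnson, {\it Computers and Intractability: A Guide to the Theory of NP-Completeness}, W. H. Freeman, 1979.

\bibitem{golovach23} P. A. Golovach, G. Stamoulis, and D. M. Thilikos, Model-checking for first-order logic with disjoint paths predicates in proper minor-closed graph classes, in {\it Proceedings of SODA 2023}; full version arXiv:2211.01723.

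\bibitem{haviv07} I. Haviv, O. Regev, and A. Ta-Shma, On the hardness of satisfiability with bounded occurrences in the polynomial-time hierarchy, {\it Theory Comput.} 3 (2007), 45--60.

\bibitem{jung70} H. A. Jung, Eine Verallgemeinerung des $n$-fachen Zusammenhangs f\"ur Graphen, {\it Math. Ann.} 187 (1970), 95--103.

\bibitem{karp75} R. M. Karp, On the computational complexity of combinatorial problems, {\it Networks} 5 (1975), 45--68.

\bibitem{korhonen24} T. Korhonen, M. Pilipczuk, and G. Stamoulis, Minor containment and disjoint paths in almost-linear time, in {\it Proceedings of FOCS 2024}.

\bibitem{larman70} D. G. Larman and P. Mani, On the existence of certain configurations within graphs and the 1-skeletons of polytopes, {\it Proc. London Math. Soc.} 20 (1970), 144--160.

\bibitem{mcloughlin84} A. M. McLoughlin, The complexity of computing the covering radius of a code, {\it IEEE Trans. Inform. Theory} 30 (1984), 800--804.

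\bibitem{parberry90} I. Parberry, Single-exception sorting networks and the computational complexity of optimal sorting network verification, {\it Math. Systems Theory} 23 (1990), 81--93.

\bibitem{robertson95} N. Robertson and P. D. Seymour, Graph minors. XIII. The disjoint paths problem, {\it J. Combin. Theory Ser. B} 63 (1995), 65--110.

\bibitem{schirrmacher24} N. Schirrmacher, S. Siebertz, G. Stamoulis, D. M. Thilikos, and A. Vigny, Model checking disjoint-paths logic on topological-minor-free graph classes, in {\it Proceedings of LICS 2024}; full version arXiv:2302.07033.

\bibitem{stockmeyer76} L. J. Stockmeyer, The polynomial-time hierarchy, {\it Theoret. Comput. Sci.} 3 (1976), 1--22.

\bibitem{thomas05} R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, {\it European J. Combin.} 26 (2005), 309--324.

\bibitem{waksman68} A. Waksman, A permutation network, {\it J. ACM} 15 (1968), 159--163.

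\end{thebibliography}

\end{document}
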